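\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\def\eps{\varepsilon}
\def\pa{\partial}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\Tr{\mathrm{Tr}}
\def\dist{\mathrm{dist}}
\def\diam{\mathrm{diam}\,}
\def\bOm{\overline\Omega}
\def\bO{\overline{\mathcal O}}

\title[Regularity of optimal transportation at the discretization scale]{Global H\"older and Sobolev regularity of optimal transportation potentials at the discretization scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take two probability measures on bounded convex sets, possibly atomic, whose masses on balls of radius $\delta$ are comparable to the volume. Under a hypothesis on the sections of the Kantorovich potential, Jabin and Mellet proved an interior $W^{2,1+\eps}$ estimate at scales $r>\delta^{1/2}$, and proposed $\delta^{1/2}$ as the critical scale. We show that the critical scale is $\delta$. Our $C^{1,\alpha}$ and $W^{2,p}$ estimates hold at all scales $r\geq\delta$, up to the boundary, and with no hypothesis on the sections. Below $\delta$ we obtain the sharp rate of blow-up. For discretizations of positive continuous densities, every $\alpha<1$ and every $p<\infty$ is admissible.
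\end{abstract}

\maketitle

\section{Introduction}
\subsection{Optimal transportation between rough measures}
In many numerical methods for optimal transportation, one or both densities are replaced by Dirac masses with some spacing $\delta$. The resulting potential is typically piecewise affine, so the regularity of the continuous problem is lost at small scales. One would like to know at which scale it reappears. We prove that it reappears at the scale $\delta$ itself.

Let $\Omega$ and $\O$ be bounded open convex subsets of $\R^n$, $n\geq1$, and let $\mu$, $\nu$ be probability measures on $\bOm$, $\bO$. By a \emph{Kantorovich potential} we mean a convex function $\psi:\R^n\to\R$ such that
\begin{equation}\label{eq:pot}
\pa\psi(\R^n)\subset\bO\qquad\mbox{and}\qquad \mathrm{spt}\,\pi\subset\{(x,y)\,;\,y\in\pa\psi(x)\}
\end{equation}
for some probability measure $\pi$ with marginals $\mu$ and $\nu$. The plans $\pi$ that arise in this way are exactly the optimal plans for the quadratic cost (see \cite[Theorem 2.12]{V}, and \cite[Appendix C]{JM} for the first condition). In general $\psi$ is not unique, and our estimates apply to every choice.

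\subsection{Regularity theory for densities}
Suppose that $\mu$ and $\nu$ have densities bounded between two positive constants. Caffarelli proved that $\psi$ is $C^{1,\alpha}$ in the interior \cite{C92} and up to the boundary \cite{C92b}. Interior $W^{2,1}$ regularity is due to De Philippis and Figalli \cite{DF}. It was improved to $W^{2,1+\eps}$ in \cite{DFS,Sch} and extended to the boundary by Savin and Yu \cite{SY1}.

For continuous densities, Caffarelli's interior $W^{2,p}$ estimate \cite{C90} holds for all $p<\infty$. The global estimate was proved for $C^{1,1}$ convex domains in \cite{CLiuW}. On arbitrary convex domains it was obtained by Savin and Yu \cite{SY2} for constant densities in the plane, by Collins and Tong \cite{CT} for Dini continuous densities, and recently by Chen, Li and Wang \cite{CLW} for continuous densities. Wang's examples \cite{W} show that, for the Monge-Amp\`ere equation, large $p$ requires some control on the oscillation of the right-hand side, and that continuity does not give $p=\infty$.

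\subsection{Rough measures and informal statement of the results}
Jabin, Mellet and Molina \cite{JMM} studied, in the plane, measures that resemble the Lebesgue measure only above a scale $\delta$. The work closest to ours is that of Jabin and Mellet \cite{JM}, in any dimension. They consider a set $\Omega'\subset\subset\Omega$ and assume that the sections of $\psi$ of a fixed height centered in $\Omega'$ are contained in $\Omega$. Inside $\Omega'$ they prove a $C^{1,\alpha}$ estimate above a scale that is a power of $\delta$. They also bound the Laplacian averaged at scale $r$, in $L\log L$ and in some $L^p$ with $p>1$, for $r>\delta^{1/2}$. In view of the convergence rates in \cite{B,LN}, they present $\delta^{1/2}$ as the conjectured critical scale.

We improve these results in three ways.
\begin{itemize}
\item The estimates hold for all $r\geq\delta$, and this range is optimal.
\item They hold on all of $\Omega$, with no assumption on the sections and no smoothness of the domains.
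\item If the measures vary slowly at scale $\delta$, then $\alpha$ can be taken close to $1$ and $p$ arbitrarily large.
\end{itemize}
Letting $\delta\to0$, one recovers the global $C^{1,\alpha}$ and $W^{2,p}$ theorems of \cite{C92b,SY1,CLW}, none of which is used in the proofs.

A different theory that reaches the microscopic scale is the variational large-scale regularity of Goldman, Huesmann and Otto \cite{GHO}; see \cite{GKT} for other power costs. The result of \cite{GHO} is an interior $\eps$-regularity theorem for measures close to the Lebesgue measure. It does not cover measures that are merely comparable to the Lebesgue measure, nor the boundary of a general convex set.

\section{Main assumptions and main results}
\subsection{The measures $\mu$ and $\nu$}
Balls are open, and $\delta>0$ is fixed. The first assumption is in force throughout.

\begin{assumption}\label{ass:1}
There are $0<\lambda\leq\Lambda$ such that
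$$\mu(B_\delta(x))\leq\Lambda|B_\delta|\quad\mbox{for all }x\in\R^n,\qquad \mu(B_\delta(x))\geq\lambda|B_\delta|\quad\mbox{if }B_\delta(x)\subset\Omega,$$
and the same holds for $\nu$ and $\O$.
\end{assumption}

In \cite{JM} the upper bound is stated only for balls inside the domain, but it is also used for balls that cross the boundary (see Appendix B there). We include these balls explicitly. The bound then still holds for the usual discretizations, and global estimates are false without it; see Appendices \ref{app:A} and \ref{app:B}.

The second assumption, with parameters $\eta\in(0,1]$ and $R_0>0$, plays the role of continuity. It is needed only for large exponents.

\begin{assumption}\label{ass:2}
If $B_\delta(x)\subset\Omega$ and $|x-x'|\leq R_0$, then $\mu(B_\delta(x'))\leq(1+\eta)\mu(B_\delta(x))$. The same holds for $\nu$ and $\O$.
\end{assumption}

A constant is \emph{universal} if it depends only on $n$ and $\Lambda/\lambda$. It is \emph{structural} if it depends only on $n$, $\lambda$, $\Lambda$ and the inner radii and diameters of $\Omega$ and $\O$.

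\subsection{The potential $\psi$ and its dual}
The proofs treat $\mu$ and $\nu$ symmetrically. We define $\phi$ by the first formula below, and we may assume that the second one holds:
\begin{equation}\label{eq:dual}
\phi(y)=\max_{x\in\bOm}\,(x\cdot y-\psi(x)),\qquad \psi(x)=\max_{y\in\bO}\,(x\cdot y-\phi(y))\qquad\mbox{on }\R^n.
\end{equation}
Indeed, by \eqref{eq:pot} the last maximum is at least $\psi(x)$, with equality on $\bOm$. Substituting it for $\psi$ preserves \eqref{eq:pot}, and at points of $\bOm$ it can only enlarge subdifferentials and second differences.

The plan $\pi$ is supported in the compact set
$$\Gamma=\{z=(x,y)\in\bOm\times\bO\,;\,\psi(x)+\phi(y)=x\cdot y\}.$$
This set is the graph of $\pa\psi$ over $\bOm$, and also the graph of $\pa\phi$ over $\bO$. To \emph{center at} $z=(x,y)\in\Gamma$ means to translate all sets and measures so that $z=(0,0)$, and to replace $\psi$ and $\phi$ by
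$$u(\xi)=\psi(x+\xi)-\psi(x)-y\cdot\xi,\qquad v(\zeta)=\phi(y+\zeta)-\phi(y)-x\cdot\zeta.$$
These functions are nonnegative, vanish at $0$ and satisfy \eqref{eq:dual}. In particular
\begin{equation}\label{eq:young}
\xi\cdot\zeta\leq u(\xi)+v(\zeta)\quad\mbox{if $\xi\in\bOm$ or $\zeta\in\bO$},\qquad\mbox{with equality on }\Gamma.
\end{equation}

\subsection{Sections}
For $z=(x,y)\in\Gamma$ and $t>0$ we set
\begin{align*}
S(z,t)&=\{x'\in\bOm\,;\,\psi(x')+\phi(y)-x'\cdot y\leq t\},\\
S^*(z,t)&=\{y'\in\bO\,;\,\psi(x)+\phi(y')-x\cdot y'\leq t\},\\
\B(z,t)&=\{(x',y')\in\Gamma\,;\,(x'-x)\cdot(y'-y)\leq t\}\ \subset\ S(z,t)\times S^*(z,t).
\end{align*}
The sets $\B$ correspond to the extrinsic balls of \cite{CT}. Let $R(z,t)$ be the smallest $R$ such that $S(z,t)\subset\overline B_R(x)$ and $S^*(z,t)\subset\overline B_R(y)$. We define the \emph{thickness} and the \emph{eccentricity} by
$$\rho(z,t)=\frac{t}{R(z,t)},\qquad a(z,t)=\frac{R(z,t)^2}{t}=\frac{R(z,t)}{\rho(z,t)}=\frac{t}{\rho(z,t)^2}.$$

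\subsection{Main results}
\begin{theorem}[Global $C^{1,\alpha}$ regularity]\label{thm:alpha}
Under Assumption \ref{ass:1}, there are a universal $\alpha\in(0,1)$ and a structural $C$ such that every Kantorovich potential satisfies
\begin{equation}\label{eq:holder}
|y-y'|\leq C(|x-x'|+\delta)^\alpha,\qquad |x-x'|\leq C(|y-y'|+\delta)^\alpha
\end{equation}
for all $x,x'\in\bOm$, $y\in\pa\psi(x)$ and $y'\in\pa\psi(x')$.
\end{theorem}

We measure second derivatives at scale $r$ by the largest second difference,
$$\D_r\psi(x)=\frac1{r^2}\max_{|\xi|\leq r}\big[\psi(x+\xi)+\psi(x-\xi)-2\psi(x)\big].$$
The averaged Laplacian of \cite{JM} is $\Delta_r\psi(x)=m_0r^{-2}\int[\psi(x+r\xi)-\psi(x)]\chi(\xi)\,d\xi$, where $\chi$ is a radial probability kernel on the unit ball and $m_0$ is a normalizing constant. Since $0\leq\Delta_r\psi\leq\frac{m_0}2\D_r\psi$, the following bounds apply to it too.

\begin{theorem}[Global $W^{2,1+\eps}$ regularity at scale $\delta$]\label{thm:sobolev}
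Under Assumption \ref{ass:1}, there are a universal $p>1$ and a structural $C$ such that every Kantorovich potential satisfies
\begin{equation}\label{eq:sob}
\int_\Omega(\D_r\psi)^p\,dx\leq C\Big(1+\frac\delta r\Big)^{p-1}\quad\forall r>0,\qquad\quad \int(\D_r\psi)^p\,d\mu\leq C\quad\forall r\geq\delta.
\end{equation}
\end{theorem}

The factor $(\delta/r)^{p-1}$ is attained by a cubic lattice (Appendix \ref{app:B}), so there is no uniform bound when $r/\delta\to0$.

\begin{theorem}[Arbitrary exponents]\label{thm:all}
For every $\alpha\in(0,1)$ and $p\in(1,\infty)$ there is $\eta=\eta(n,\Lambda/\lambda,\alpha,p)>0$ such that Assumptions \ref{ass:1} and \ref{ass:2} imply \eqref{eq:holder} and \eqref{eq:sob} with these exponents. The constant $C$ then depends also on $\alpha$, $p$ and $R_0$.
\end{theorem}

In particular, in Theorems \ref{thm:alpha} and \ref{thm:sobolev} one can take $\alpha\to1$ and $p\to\infty$ as $\Lambda/\lambda\to1$. For numerical schemes we obtain the following.

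\begin{corollary}\label{cor}
Let $f\in C(\bOm)$ and $g\in C(\bO)$ be positive probability densities. Suppose that $\mu$ and $\nu$ are obtained from $f\,dx$ and $g\,dy$ by moving mass, within $\bOm$ and $\bO$, by a distance at most $h$. Then for all $\alpha\in(0,1)$ and $p\in(1,\infty)$, estimates \eqref{eq:holder} and \eqref{eq:sob} hold with $h$ in place of $\delta$, and with $C$ depending only on $\alpha,p,f,g,\Omega,\O$. In particular
$$\max_{x\in\bOm}\diam\pa\psi(x)\leq Ch^\alpha,\qquad \int\big(\diam\pa\psi(x)\big)^p\,d\mu(x)\leq Ch^p.$$
\end{corollary}

If $\mu$ is atomic and $\nu=g\,dy$, these are bounds on the diameters of the Laguerre cells.

\subsection{What is new in the method}
We keep the general scheme of \cite{DF,DFS,JM}, in which a covering by sections leads to a reversed Chebyshev inequality, and that of \cite{C90} for large $p$. As in \cite{SY1}, the global H\"older estimate controls a boundary layer. Three ingredients allow these schemes to run down to the scale $\delta$.
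\begin{itemize}
\item \emph{A threshold that depends on the shape.} In \cite{JM} the properties of sections are proved for heights $t\geq C\delta$, which leads to the scale $\delta^{1/2}$. We prove them, also at the boundary, as soon as $\rho(z,t)\geq C\delta$. For round sections this means $t\geq C\delta^2$.
\item \emph{A symmetric quantity.} We estimate $\D_r\psi(x)+\D_r\phi(y)$ on $\Gamma$, with respect to $\pi$. Its lower bound on half of a ball $\B$ comes from a finite difference form of the inequality $\psi_{ee}\phi_{ee}\geq1$. No contact set has to be constructed or enlarged.
\item \emph{A monotonicity formula without derivatives.} The formula of Collins and Tong \cite{CT} is derived from the Monge-Amp\`ere equation. We give a variant that uses only convexity and the masses of convex sets, and which therefore applies to atomic measures. Its defect term controls the width of the sections directly.
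\end{itemize}

\medskip
\noindent{\bf Outline of the paper:}
Section \ref{sec:prelim} collects elementary facts and states the properties of sections (Proposition \ref{prop:sec}). Theorems \ref{thm:alpha}, \ref{thm:sobolev} and \ref{thm:all} are proved in Sections \ref{sec:holder}, \ref{sec:sob} and \ref{sec:all}. Section \ref{sec:sec} proves Proposition \ref{prop:sec} and does not depend on those three sections.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
The letters $c$ and $C$ denote positive structural constants. The symbols $\lesssim$, $\sim$ and $O(\cdot)$ involve universal constants only. We write $\ell(Q)$ for the inner radius of a convex set $Q$, and $Q^\circ=\{\zeta\,;\,\xi\cdot\zeta\leq1\ \forall\xi\in Q\}$ for its polar. By John's lemma, a convex body $Q$ satisfies $x_c+\E\subset Q\subset x_c+n\E$ for some point $x_c$ and some ellipsoid $\E$ centered at $0$. If $Q=-Q$ one can take $x_c=0$.

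Let $L=\max\{\diam\Omega,\diam\O\}$ and $c_0=\min\{\ell(\Omega),\ell(\O)\}/L$. Contracting $\bOm$ towards $x$ shows that
\begin{equation}\label{eq:cone}
\ell(\bOm\cap\overline B_s(x))\geq c_0\min\{s,L\}\qquad\forall x\in\bOm,\ s>0.
\end{equation}
Every statement about $(\Omega,\mu,\psi)$ has a counterpart for $(\O,\nu,\phi)$, which we use without further comment.

\subsection{The mass of a convex set}
Let $f_\delta(x)=\mu(B_\delta(x))/|B_\delta|$. For a Borel set $Q$ put $Q_+=Q+B_\delta$ and $Q_-=\{x\,;\,B_\delta(x)\subset Q\}$. Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int_{Q_-}f_\delta\,dx\leq\mu(Q)\leq\int_{Q_+}f_\delta\,dx.
\end{equation}
If $Q$ is convex and $\ell(Q)\geq\delta$, dilations about the center of an inscribed ball give
\begin{equation}\label{eq:pm}
|Q_+|\leq(1+\delta/\ell(Q))^n|Q|,\qquad |Q_-|\geq(1-\delta/\ell(Q))^n|Q|.
\end{equation}
Hence every convex $Q$ with $\ell(Q)\geq2\delta$ satisfies
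\begin{equation}\label{eq:mass}
\mu(Q)\leq2^n\Lambda|Q|,\qquad\mbox{and}\qquad\mu(Q)\geq2^{-n}\lambda|Q|\ \mbox{ if }Q\subset\bOm.
\end{equation}

\subsection{Second differences}
For a convex function $F$, the Laplacian $\Delta F$ is a nonnegative measure, and $r\D_rF(x)$ is nondecreasing in $r$. Note also that $\D_r\psi\leq L/r$.

\begin{lemma}\label{lem:D}
Let $F:\R^n\to\R$ be convex. Then
\begin{equation}\label{eq:DL}
\D_rF(x)\lesssim r^{-n}\Delta F(B_{2r}(x)),\qquad \Delta F(B_r(x))\lesssim r^n\D_{2r}F(x).
\end{equation}
If a measure $m$ satisfies $m(B_{2r}(x))\leq kr^n$ for all $x$, then for every Borel set $G$
\begin{equation}\label{eq:Dint}
\int_G\D_rF\,dm\lesssim k\,\Delta F(G+B_{2r}).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:DL} we may take $x=0$ and $r=1$. Since $|D^2F|\lesssim\Delta F$, two applications of Poincar\'e's inequality give an affine $l$ with $\|F-l\|_{L^1(B_2)}\lesssim\Delta F(B_2)$. On each compact subset of $B_2$, a convex function is bounded by a multiple of its $L^1(B_2)$ norm. This proves the first inequality. For the second, take a radial cutoff $\chi$ between $B_1$ and $B_2$ and write
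$$\int\chi\,d\Delta F=\frac12\int[F(\xi)+F(-\xi)-2F(0)]\,\Delta\chi\,d\xi.$$
Finally, \eqref{eq:Dint} follows from the first inequality and Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:red}
Let $p>1$ and $N\geq1$. If $\int(\D_s\psi)^p\,d\mu\leq C$ for all $s\geq N\delta$, then \eqref{eq:sob} holds, with a constant that depends also on $N$ and $p$.
\end{lemma}
\begin{proof}
The second estimate in \eqref{eq:sob} follows from $\D_r\psi\leq N\D_{Nr}\psi$. For the first we may assume that $r\leq L$ and $N\geq2/c_0$. Put $s=\min\{L,r+N\delta\}\geq r$. Then $\int(\D_{6s}\psi)^pd\mu\leq C$, and $\mu(\overline B_s(x))\geq cs^n$ for $x\in\bOm$ by \eqref{eq:cone} and \eqref{eq:mass}. Both facts are trivial if $s=L$. For any $x'$, Lemma \ref{lem:D} gives
$$\sup_{B_s(x')}\D_r\psi\leq\frac sr\sup_{B_s(x')}\D_s\psi\lesssim\frac sr\D_{6s}\psi(x'),\qquad\int_{B_s(x')}\D_r\psi\,dx\lesssim s^n\D_{6s}\psi(x').$$
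Therefore
\[\int_\Omega(\D_r\psi)^pdx\leq Cs^{-n}\int\!\!\int_{B_s(x')}(\D_r\psi)^p\,dx\,d\mu(x')\leq C(s/r)^{p-1}.\qedhere\]
\end{proof}

If $\delta$ is bounded below by a positive constant, then \eqref{eq:holder} and the hypothesis of Lemma \ref{lem:red} are trivial for all exponents. So whenever a constant $N$ has been fixed, we may and do assume that $N\delta\leq L$.

\subsection{Resolved sections}
Center at $z$. By convexity $S(z,kt)\subset kS(z,t)$ for $k\geq1$. Thus $R(z,t)$ and $\rho(z,t)$ are both nondecreasing in $t$, and hence continuous in $t$. Moreover $R$ is upper semicontinuous in $z$, $R\leq L$, and $\rho\geq t/L$.

Write $R=R(z,t)$ and $\rho=\rho(z,t)$. If $\zeta\in\bO$ and $|\zeta|>R$, then $v(\zeta)\geq\rho|\zeta|$ by convexity. Inserting this in \eqref{eq:dual} we get
\begin{equation}\label{eq:thick}
u(\xi)\leq R|\xi|\leq t\quad\mbox{for }|\xi|\leq\rho,\qquad\mbox{and so}\qquad\ell(S(z,t))\geq c_0\min\{\rho,L\}.
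\end{equation}

\begin{proposition}\label{prop:sec}
There are universal $\Theta\geq\theta\geq3$ and a structural $N_1\geq1$ with the following property. Call $(z,t)$ \emph{resolved} if $\rho(z,t)\geq N_1\delta$. Let $(z,t)$ be resolved, center at $z$, and write $S=S(z,t)$, $S^*=S^*(z,t)$, $\theta'=\theta/(\theta-1)$.
\begin{enumerate}
\item[(i)] For $\xi\in\bOm$ and $0<s\leq1$,
$$u(s\xi)\leq\max\{t,s^{\theta'}u(\xi)\}\qquad\mbox{and}\qquad s^\theta u(\xi)\leq\max\{t,u(s\xi)\}.$$
\item[(ii)] If $z'\in\B(z,t)$, then $\B(z',t)\subset\B(z,\Theta t)$ and $\Theta^{-1}\leq R(z',t)/R(z,t)\leq\Theta$.
\item[(iii)] $|\xi\cdot\zeta|\lesssim t$ for all $\xi\in S$ and $\zeta\in S^*$.
\item[(iv)] $\pi(\B(z,t))\sim\lambda|S|\sim\lambda|S^*|\lesssim\lambda t^{n/2}$. In particular $\pi(\B(z,kt))\lesssim k^n\pi(\B(z,t))$ for $k\geq1$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:sec}. If $(z,t)$ is resolved, then so is $(z,t')$ for all $t'\geq t$.

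\section{$C^{1,\alpha}$ regularity down to scale $\delta$: Proof of Theorem \ref{thm:alpha}}\label{sec:holder}
The following lemma is stated for any exponent, since we use it again in Section \ref{sec:all}.

\begin{lemma}\label{lem:H}
Let $\alpha\in(0,1)$ and $N\geq1$, and suppose that $R(z,t)\leq C\rho(z,t)^\alpha$ whenever $\rho(z,t)\geq N\delta$. Then, with constants depending also on $N$,
\begin{equation}\label{eq:H}
R(z,t)\leq C(\rho(z,t)+\delta)^\alpha\qquad\forall z\in\Gamma,\ t>0.
\end{equation}
Moreover \eqref{eq:holder} holds, and $\D_s\psi\leq Cs^{\alpha-1}$ on $\bOm$ for $s\geq\delta$.
\end{lemma}
\begin{proof}
If $\rho(z,t)<N\delta$, increase $t$ until $\rho=N\delta$. This gives \eqref{eq:H}.

Now center at $z\in\Gamma$, and let $\xi\in\R^n$ and $0\neq\zeta\in\pa u(\xi)$. Then $\zeta\in\bO$ and $v(\zeta)\leq\xi\cdot\zeta$. For $t=(|\xi|+\delta)|\zeta|$ we thus have $R(z,t)\geq|\zeta|$, and so $\rho(z,t)\leq|\xi|+\delta$. By \eqref{eq:H}, $|\zeta|\leq C(|\xi|+\delta)^\alpha$. This inequality and its counterpart for $v$ imply the remaining claims.
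\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Let $(z,t)$ be resolved with $t\leq L^2$, and center at $z$. Since $u\leq L^2$ on $\bOm$, Proposition \ref{prop:sec}(i) gives $s\bOm\subset S$ for $s=(t/L^2)^{1/\theta'}$. So $S$ contains a ball of radius $ct^{1/\theta'}$, and (iii) gives $|\zeta|\leq Ct^{1/\theta}$ on $S^*$. By symmetry,
\begin{equation}\label{eq:Rt}
R(z,t)\leq Ct^{1/\theta}\qquad\mbox{whenever $(z,t)$ is resolved},
\end{equation}
the case $t>L^2$ being trivial. As $t\leq L\rho(z,t)$, Lemma \ref{lem:H} applies with $\alpha=1/\theta$.
\end{proof}

Every height $t\geq N_1L\delta$ is resolved. So \eqref{eq:Rt} also shows that the hypothesis on sections made in \cite{JM} holds automatically, for any $\Omega'\subset\subset\Omega$, once $\delta$ is small.

\section{Sobolev regularity: Proof of Theorem \ref{thm:sobolev}}\label{sec:sob}
We fix $r$ with $N\delta\leq r\leq L$, where $N\geq N_1$ is a large structural constant. For $z=(x,y)\in\Gamma$ we set
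$$w(z)=\D_r\psi(x)+\D_r\phi(y),\qquad b(z)=\min\{\dist(x,\pa\Omega),\dist(y,\pa\O)\}.$$

\subsection{Preliminary results}
Assumption \ref{ass:1} is not affine invariant. We nevertheless normalize the sections, and keep track of the effect on $\delta$. After centering at $z$, and given a symmetric positive definite matrix $A$, we use the variables
\begin{equation}\label{eq:norm}
\tilde x=t^{-1/2}A^{-1}\xi,\quad\tilde y=t^{-1/2}A\zeta,\qquad\tilde u(\tilde x)=u(\xi)/t,\quad\tilde v(\tilde y)=v(\zeta)/t.
\end{equation}
They preserve \eqref{eq:young}. Images of sets carry a tilde. We denote by $\tilde\pi$, $\tilde\mu$, $\tilde\nu$ the image measures divided by $\lambda t^{n/2}$.

\begin{lemma}\label{lem:norm}
There is a universal $K\geq2$ with the following property. Let $(z,t)$ be resolved, with $b(z)\geq HR(z,t)$ for some $H\geq2$. Then $A$ can be chosen so that:
\begin{enumerate}
\item[(a)] $\tilde S=\{\tilde u\leq1\}$ and $\tilde S^*=\{\tilde v\leq1\}$ contain $\overline B_{1/K}$ and are contained in $B_K$;
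\item[(b)] $\max\{\|A\|,\|A^{-1}\|\}^2\sim a(z,t)$, $\det A\sim1$ and $\pi(\B(z,t))\sim\lambda t^{n/2}$;
\item[(c)] $\overline B_{H/K}$ lies in the images of $\bOm$ and $\bO$, and on this ball $\tilde u,\tilde v\leq\max\{1,K|\cdot|\}^\theta$;
\item[(d)] with $\tilde\delta=K\delta/\rho(z,t)$, both preimages of a ball of radius $s$ have inner radius at least $2\delta s/\tilde\delta$. In particular, if $s\geq\tilde\delta$, such a ball has $\tilde\mu$- and $\tilde\nu$-measure $\lesssim s^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $S\subset\Omega$ and $S^*\subset\O$, they are the full sublevel sets of $u$ and $v$ in $\R^n$. Let $\zeta\in tS^\circ$. If $\xi\notin S$, then $t\xi/u(\xi)\in S$, so $\xi\cdot\zeta\leq u(\xi)$. By \eqref{eq:dual} it follows that $v(\zeta)\leq t$. Together with \eqref{eq:young} and symmetry, this gives
$$tS^\circ\subset S^*\subset2tS^\circ,\qquad t(S^*)^\circ\subset S.$$
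By Proposition \ref{prop:sec}(iii) and the last inclusion, $-S$ lies in a universal multiple of $S$. John's lemma for $S\cap(-S)$ therefore gives an ellipsoid $t^{1/2}A\overline B_1\subset S$, a universal multiple of which contains $S$. This proves (a).

Now (b) follows from (a) and Proposition \ref{prop:sec}(iv). Since $HS\subset\bOm$, (c) follows from the second inequality in Proposition \ref{prop:sec}(i). Finally, the preimages in (d) have inner radius $\gtrsim s\sqrt{t/a}=s\rho$, so (d) holds after enlarging $K$.
\end{proof}

From now on $H\geq6K^2$ is a universal constant.

\begin{proposition}\label{prop:UL}
If $N$ is large enough, there is a universal $c_1\in(0,1)$ with the following property. If $\rho(z,t)\geq r$ and $b(z)\geq HR(z,t)$, then $\B=\B(z,t)$ and $a=a(z,t)$ satisfy
$$\int_\B w\,d\pi\lesssim a\,\pi(\B),\qquad\pi(\B\cap\{w\geq c_1a\})\geq\tfrac12\pi(\B).$$
\end{proposition}
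\begin{proof}
Lemma \ref{lem:norm}(c) and \eqref{eq:DL} give $\Delta\tilde u(B_{3K})+\Delta\tilde v(B_{3K})\lesssim1$. By \eqref{eq:thick} we have $\overline B_r\subset S$, so $S+B_{2r}\subset3S$. Hence \eqref{eq:Dint} yields
$$\int_S\D_ru\,d\mu\lesssim\lambda\,\Delta u(3S)\leq\lambda\|A^{-1}\|^2\,t^{n/2}\det A\ \Delta\tilde u(B_{3K})\lesssim a\,\pi(\B).$$
Adding the same bound for $v$ proves the first claim.

For the second claim we may assume by symmetry that $\|A^{-1}\|\geq\|A\|$. Let $e$ be a unit vector with $A^{-1}e=\|A^{-1}\|e$. The image of $re\in S$ is $se$, where
$$s=rt^{-1/2}\|A^{-1}\|\sim r/\rho(z,t),\qquad s\leq K.$$
For every $\sigma\in[\tilde\delta,K]$, \eqref{eq:Dint} gives $\int_{\tilde S^*}\D_\sigma\tilde v\,d\tilde\nu\lesssim1$, while $\tilde\pi(\tilde\B)\sim1$. So there is a universal $k\geq1$ such that, for each such $\sigma$, we have $\D_\sigma\tilde v(\tilde y)\leq k$ on at least half of $\tilde\B$ in $\tilde\pi$-measure.

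We take $\sigma=s/(2k)$. This is allowed for large $N$, because $s/\tilde\delta\gtrsim r/\delta\geq N$. Let $(\tilde x,\tilde y)$ be a point of this half. Add the inequalities \eqref{eq:young} at the two points $(\tilde x,\tilde y)\pm(se,\sigma e)$, and subtract twice the equality at $(\tilde x,\tilde y)$:
$$\tilde u(\tilde x+se)+\tilde u(\tilde x-se)-2\tilde u(\tilde x)\geq2s\sigma-k\sigma^2=\frac{3s^2}{4k}.$$
At the corresponding point of $\B$, this gives $\D_r\psi\geq\frac{3ts^2}{4kr^2}=\frac3{4k}\|A^{-1}\|^2\gtrsim a$.
\end{proof}

Near the boundary we use the H\"older estimate instead.

\begin{lemma}\label{lem:layer}
We have $\int w\,d\pi\leq C$. If $\alpha$ is the exponent of Theorem \ref{thm:alpha}, then $\int_{\{b\leq s\}}w\,d\pi\leq Cs^{\alpha^2}$ for all $s\geq r$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:D} and $\D_s\psi\leq L/s$. For the second we may then assume that $s\leq1$.

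Let $z=(x,y)\in\Gamma$ with $\dist(y,\pa\O)\leq s$ and $d=\dist(x,\pa\Omega)>0$, and center at $z$. There is a unit vector $e$ with $e\cdot\zeta\leq s$ on $\bO$, so $u(de)\leq ds$ by \eqref{eq:dual}. Thus $R(z,ds)\geq d$ and $\rho(z,ds)\leq s$, and \eqref{eq:H} gives $d\leq Cs^\alpha$. By symmetry, on $\{b\leq s\}$ both distances to the boundary are at most $s_1=Cs^\alpha\geq s$.

The $3s_1$-neighborhood of $\pa\Omega$ is covered by $Cs_1^{1-n}$ balls of radius $4s_1$ centered on $\pa\Omega$. By \eqref{eq:DL} and Lemma \ref{lem:H}, each of them has $\Delta\psi$-measure at most $Cs_1^{n-1+\alpha}$. The same holds for $\phi$, so \eqref{eq:Dint} bounds the integral by $Cs_1^\alpha$.
\end{proof}

\subsection{A stopping time}
For $M>0$ we define the Borel set
$$E_M=\{z\in\Gamma\,;\,a(z,t)>M\mbox{ for some }t\geq Mr^2\}.$$
These sets decrease with $M$, and they are empty for $M\geq L/r$. If $z\notin E_M$, then $\rho(z,Mr^2)\geq r$, and \eqref{eq:thick} gives $u,v\leq Mr^2$ on $\overline B_r$. Hence
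\begin{equation}\label{eq:wE}
\{w>4M\}\subset E_M.
\end{equation}

\begin{lemma}\label{lem:cover}
Assume \eqref{eq:H} for some $\alpha\in(0,1)$ and put $\gamma=\alpha/(1-\alpha)$. Let $M\geq1$ with $E_M\neq\emptyset$. Then $r\leq CM^{-\gamma}$. Moreover there is a finite, possibly empty, family of disjoint balls $\B_i=\B(z_i,t_i)$ such that, with $T_i=2\Theta t_i$,
\begin{enumerate}
\item[(a)] $E_M\subset\{b\leq CM^{-\gamma}\}\cup\bigcup_i\B(z_i,T_i)$;
\item[(b)] $t_i\geq Mr^2$ and $a(z_i,t_i)=M$, while $a(z_i,t)\leq M$ and $\rho(z_i,t)\geq r$ for all $t\geq t_i$;
\item[(c)] $HR(z_i,T_i)\leq\min\{b(z_i),CM^{-\gamma}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in E_M$, let $t(z)$ be the largest $t$ with $a(z,t)=M$. It exists and exceeds $Mr^2$, because $a(z,\cdot)$ is continuous and at most $L^2/t$. At this height $\rho=\sqrt{t(z)/M}\geq r$, so (b) holds for $(z,t(z))$. By \eqref{eq:H} we have $M\rho=R\leq C\rho^\alpha$ at this height, whence
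$$r\leq\rho\leq R\leq CM^{-\gamma}.$$

Let $E'=\{z\in E_M\,;\,b(z)\geq2\Theta HR(z,t(z))\}$. Then $b\leq CM^{-\gamma}$ on $E_M\setminus E'$, and (c) holds for centers in $E'$. We select balls $\B(z,t(z))$, $z\in E'$, one at a time. Among those disjoint from the balls already selected, we take one whose height is at least half the supremum of their heights. By \eqref{eq:thick} and Proposition \ref{prop:sec}(iv), each ball has measure at least $cr^n$, so the process stops.

Given $z\in E'$, the first selected ball $\B_i$ that meets $\B(z,t(z))$ satisfies $2t_i\geq t(z)$. If $z'$ is a common point, then $z\in\B(z',2t_i)\subset\B(z_i,T_i)$ by Proposition \ref{prop:sec}(ii).
\end{proof}

\subsection{A reversed Chebyshev inequality}
\begin{theorem}\label{thm:cheb}
There are universal $K_1,\beta>0$ such that for all $M\geq1$
$$\int_{\{w>4M\}}w\,d\pi\leq K_1M\,\pi(\{w\geq c_1M\})+CM^{-\beta}.$$
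\end{theorem}

We first deduce the Sobolev estimate, by Gehring's argument \cite{G}.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Let $0<\eps\leq\min\{1,\beta/2\}$. Multiply the inequality by $\eps M^{\eps-1}$ and integrate over $M\geq1$. Fubini's theorem gives
$$\frac14\int w^{1+\eps}d\pi-\int w\,d\pi\leq\frac{K_1\eps}{c_1^2}\int w^{1+\eps}d\pi+C.$$
The integrals are finite because $w\leq2L/r$. Choose a universal $\eps$ with $K_1\eps\leq c_1^2/8$. By Lemma \ref{lem:layer} we get $\int w^{1+\eps}d\pi\leq C$ for $N\delta\leq r\leq L$. This bound is trivial for $r>L$, and Lemma \ref{lem:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
By \eqref{eq:wE} we may assume that $E_M\neq\emptyset$. Apply Lemma \ref{lem:cover} with the exponent $\alpha$ of Theorem \ref{thm:alpha}. By Lemma \ref{lem:layer}, the set $\{b\leq CM^{-\gamma}\}$ contributes at most $CM^{-\beta}$, where $\beta=\alpha^2\gamma$. For the other sets we use the first part of Proposition \ref{prop:UL} at height $T_i$, then doubling, and then its second part at height $t_i$:
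$$\int_{\B(z_i,T_i)}w\,d\pi\lesssim M\pi(\B(z_i,T_i))\lesssim M\pi(\B_i)\leq2M\pi(\B_i\cap\{w\geq c_1M\}).$$
It remains to sum over the disjoint balls $\B_i$.
\end{proof}

\section{Arbitrary exponents: Proof of Theorem \ref{thm:all}}\label{sec:all}
In this section Assumption \ref{ass:2} holds, and $c$, $C$, $N$ may also depend on $\alpha$, $p$ and $R_0$.

\subsection{Preliminary results}
\begin{lemma}\label{lem:disc}
Let $G\subset\bOm$ be a convex body with $\diam G\leq R_0/2$ and $\ell(G)\geq\delta$. There is $m\in[\lambda,\Lambda]$ such that every convex Borel set $Q\subset G$ satisfies
\begin{equation}\label{eq:sand}
m|Q_-|\leq\mu(Q)\leq(1+\eta)m|Q_+|.
\end{equation}
If moreover $\ell(G)\geq\delta/\eta$, then $\big|\mu(Q)-m|Q|\big|\lesssim\eta m|G|$.
\end{lemma}
\begin{proof}
Let $m=\inf_{G_-}f_\delta$. Assumption \ref{ass:2} gives $f_\delta\leq(1+\eta)m$ on $G_+$, so \eqref{eq:sand} follows from \eqref{eq:fub}. The parallel sets between $Q_-$ and $Q_+$ are convex subsets of $G_+$, and the perimeter of convex sets is monotone under inclusion. By the coarea formula,
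\[|Q_+\setminus Q_-|\leq2\delta\,\mathcal H^{n-1}(\pa G_+)\leq2n\delta|G_+|/\ell(G)\lesssim\delta|G|/\ell(G).\qedhere\]
\end{proof}

\subsection{A monotonicity formula}
The idea that an almost monotone mass ratio forces approximate homogeneity at most scales comes from \cite{CT}. The observation that the errors need only be small on average over the scales comes from \cite{CLW}. The quantities $J$ and $I$ below replace the differential computations and the blow-up analysis of those papers.

\begin{proposition}\label{prop:lip}
Given $\alpha\in(0,1)$, if $\eta$ is small in terms of $n$, $\Lambda/\lambda$ and $\alpha$, then \eqref{eq:H} and \eqref{eq:holder} hold with this $\alpha$.
\end{proposition}
\begin{proof}
Let $\kappa>0$ be small, $\eta=\kappa^2$ and $N=\max\{N_1,1/(c_0\eta)\}$. By \eqref{eq:Rt} there is a constant $T\in(0,1)$ such that $R(z,t)\leq R_0/4$ whenever $(z,t)$ is resolved and $t\leq T$.

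Fix $(z,t_0)$ with $t_0\leq T$ and $\rho(z,t_0)\geq N\delta$, and center at $z$. For $t\in[t_0,T]$, both parts of Lemma \ref{lem:disc} apply to $S_t=S(z,t)$ and to $S^*(z,t)$, by \eqref{eq:thick}. Fix a unit vector $e$ and set
$$U_t(\xi)=\Big(1-\frac{u(\xi)}t\Big)_+,\qquad V_t(\zeta)=\Big(1-\frac{v(\zeta)}t\Big)_+,\qquad W(t)=\max_{\xi\in S_t}|e\cdot\xi|,$$
$$J(t)=\int(U_t^2+V_t^2)\,d\pi,\qquad I(t)=\int|e\cdot\xi|\,U_t^2\,d\pi.$$

\noindent{\bf Step 1: Dilation.} Let $\omega(\xi)=|e\cdot\xi|^k$ with $k\in\{0,1\}$, and let $\sigma\in\{1,1+\kappa\}$. On $\bOm$, the function $\omega(\xi)U_t(\sigma\xi)^2$ vanishes outside $S_t$ and is log-concave on each side of $e^\perp$. Its superlevel sets are therefore disjoint unions of at most two convex sets. By Lemma \ref{lem:disc} and the layer cake formula,
$$\int\omega\,U_t(\sigma\xi)^2d\mu=m\int_\Omega\omega\,U_t(\sigma\xi)^2d\xi+O\big(\eta m|S_t|\max_{S_t}\omega\big).$$

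We also have $\int_\Omega\omega U_t^2\sim|S_t|\max_{S_t}\omega$. Indeed, $U_t\geq\frac12$ on $\frac12S_t$, and $\omega\geq\frac12\max_{S_t}\omega$ on the copy of $S_t$ contracted by the factor $\frac14$ towards a maximum point of $\omega$. For small $\kappa$, these facts and Proposition \ref{prop:sec}(iv) give
\begin{equation}\label{eq:IJ}
J(t)\sim\lambda|S_t|\lesssim\lambda t^{n/2},\qquad I(t)\sim W(t)J(t).
\end{equation}
Since $0\in\bOm$, we have $\bOm\subset(1+\kappa)\bOm$, and so
$\int_\Omega\omega\,U_t((1+\kappa)\xi)^2d\xi\geq(1+\kappa)^{-n-k}\int_\Omega\omega U_t^2d\xi$.
Consequently
\begin{equation}\label{eq:dil}
\int\omega\,U_t((1+\kappa)\xi)^2\,d\mu\geq\big(1-(n+k)\kappa-O(\kappa^2)\big)\int\omega\,U_t^2\,d\mu.
\end{equation}

\noindent{\bf Step 2: Comparison of two heights.} Let $t_j=(1+2\kappa)^jt_0$, and let $j_*$ be the last index with $t_{j_*}\leq T$. Fix $j<j_*$ and write $U=U_{t_j}(\xi)$, $V=V_{t_j}(\zeta)$ and $\kappa'=\kappa/(1+2\kappa)$. For $(\xi,\zeta)\in\Gamma$ we have $\zeta\in\pa u(\xi)$, so
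$$u((1+\kappa)\xi)\geq u(\xi)+\kappa\,\xi\cdot\zeta=(1+\kappa)u(\xi)+\kappa v(\zeta).$$
Hence $U_{t_{j+1}}((1+\kappa)\xi)\leq(1-\kappa')U+\kappa'V$. Squaring, we obtain
\begin{equation}\label{eq:point}
U_{t_{j+1}}((1+\kappa)\xi)^2\leq U^2+\kappa'(V^2-U^2)-\kappa'(1-\kappa')(U-V)^2.
\end{equation}

Define the defect $d_j\in[0,1]$ by $d_j^2J(t_j)=\int(U-V)^2d\pi$. We integrate \eqref{eq:point} against $\pi$, apply \eqref{eq:dil} with $k=0$, and add the symmetric inequality for $v$. The terms in $V^2-U^2$ cancel. Since $2\kappa'(1-\kappa')\geq\kappa$, we get
\begin{equation}\label{eq:monJ}
\log\frac{J(t_{j+1})}{J(t_j)}\leq n\kappa-\kappa d_j^2+O(\kappa^2).
\end{equation}

Next we multiply \eqref{eq:point} by $|e\cdot\xi|$ and integrate over $\{\xi\in S_{t_{j+1}}\}$, outside of which the left side vanishes. By the Cauchy-Schwarz inequality and \eqref{eq:IJ},
$$W(t_{j+1})\int|V^2-U^2|\,d\pi\leq\sqrt2\,d_jW(t_{j+1})J(t_j)\lesssim d_jI(t_{j+1}).$$
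So \eqref{eq:dil} with $k=1$ gives
\begin{equation}\label{eq:monI}
\log\frac{I(t_{j+1})}{I(t_j)}\leq(n+1)\kappa+O(\kappa^2+\kappa d_j).
\end{equation}

\noindent{\bf Step 3: Summation.} Let $l=\log(t_{j_*}/t_0)$, so that $j_*\kappa=(\frac12+O(\kappa))l$. Since $t_{j_*}\geq T/2$, \eqref{eq:thick} and \eqref{eq:IJ} give $J(t_{j_*})\geq c$ and $I(t_{j_*})\geq c$. We also have $J(t_0)\leq Ct_0^{n/2}$. Summing \eqref{eq:monJ} yields
$$\frac n2\,l-C\leq\Big(\frac n2+O(\kappa)\Big)l-\kappa\sum_jd_j^2,$$
that is, $\kappa\sum_jd_j^2\leq O(\kappa)l+C$. As $d_j\leq\kappa^{1/2}+\kappa^{-1/2}d_j^2$, it follows that $\kappa\sum_jd_j\leq O(\kappa^{1/2})l+C$.

Summing \eqref{eq:monI} now gives $I(t_0)\geq ct_0^{(n+1)/2+\eps}$, where $\eps$ is a universal multiple of $\kappa^{1/2}$. By \eqref{eq:IJ},
$$W(t_0)\geq c\,t_0^{1/2+\eps}\qquad\mbox{for every unit vector }e.$$
For $0\neq\zeta\in S^*(z,t_0)$ take $e=\zeta/|\zeta|$. Proposition \ref{prop:sec}(iii) gives $W(t_0)|\zeta|\lesssim t_0$. By symmetry, $R(z,t_0)\leq Ct_0^{1/2-\eps}$. Since $t_0=R\rho$, this reads
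$$R\leq C\rho^{(1-2\eps)/(1+2\eps)}.$$
The same bound is trivial for $t_0>T$. We choose $\kappa$ so small that this exponent is at least $\alpha$, and apply Lemma \ref{lem:H}.
\end{proof}

\subsection{A density estimate}
The next result is the counterpart for rough measures of the density estimate in \cite{C90}. It uses the interior regularity theorem of Pogorelov and Cheng-Yau, in the following form (see \cite[Chapter 3]{F}). Let $G$ be an open convex set with $B_1\subset G\subset B_{R}$, and let $\bar u\in C(\overline G)$ be a convex Alexandrov solution of $\det D^2\bar u=c_*>0$ that is constant on $\pa G$. Then $\bar u$ is smooth in $G$, and $\|D^2\bar u(x)\|$ is bounded in terms of $n$, $R$, $\dist(x,\pa G)$ and an upper bound on the constant $c_*$.

\begin{proposition}\label{prop:dens}
There are universal $H$ and $K_2$ with the following property. Let $\eps>0$, and suppose that $\eta$ and $\delta/r$ are small enough in terms of $n$, $\Lambda/\lambda$ and $\eps$. Let $(z,t)$ be resolved, with $\rho(z,t)\geq r$ and $HR(z,t)\leq\min\{b(z),R_0/4\}$. Then
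$$a(z',t')\leq K_2\,a(z,t)\qquad\mbox{whenever }\ a(z,t)r^2\leq t'\leq t,$$
for all $z'\in\B(z,t)$ outside a set of $\pi$-measure at most $\eps\pi(\B(z,t))$.
\end{proposition}
\begin{proof}
We use the variables of Lemma \ref{lem:norm} and put $\tilde r=r/\rho(z,t)\leq1$. The heights in question are $t'=s^2t$ with $s\in[\tilde r,1]$. Suppose that $\D_s\tilde u\leq k$ and $\D_s\tilde v\leq k$ at the image of $z'$. By \eqref{eq:young} centered at that point, its two normalized sections of height $s^2$ lie within distance $(k+1)s$ of their centers. Lemma \ref{lem:norm}(b) then gives $a(z',s^2t)\lesssim(k+1)^2a(z,t)$.

By symmetry, and since $\tilde\pi(\tilde\B)\sim1$, it suffices to find a universal $k$ with the following property. Along any sequence of configurations with $n$ and $\Lambda/\lambda$ fixed, $\eta_j\to0$ and $\delta_j/r_j\to0$, we have
\begin{equation}\label{eq:goal}
\tilde\mu_j\Big(\Big\{x\in B_K\,;\,\sup_{\tilde r_j\leq s\leq1}\D_s\tilde u_j(x)>k\Big\}\Big)\to0.
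\end{equation}
We may pass to subsequences. Put $s_j=(\tilde\delta_j\tilde r_j)^{1/2}$. Then $s_j\to0$, $\tilde\delta_j/s_j\to0$, and $s_j\leq\tilde r_j$ for large $j$. Apply \eqref{eq:sand} and \eqref{eq:pm} in $HS$ and $HS^*$. This gives constants $m,m^*\sim1$ such that
\begin{equation}\label{eq:unif}
\tilde\mu_j(Q_j)/|Q_j|\to m,\qquad\tilde\nu_j(Q_j)/|Q_j|\to m^*
\end{equation}
for all cubes $Q_j\subset B_{H/K}$ with $\ell(Q_j)/\tilde\delta_j\to\infty$.

\smallskip
\noindent{\bf Step 1: The limit at scale one.} Let $k_0=(K(K+7))^\theta$ and $H_1=2Kk_0+1$. By Lemma \ref{lem:norm}(c), we can choose successively universal $H_2>H_1$, $H_3>H_2$ and $H\geq2KH_3$ such that
$$\pa\tilde u_j(B_{H_1})\subset B_{H_2-1},\qquad\pa\tilde v_j(B_{H_2})\subset B_{H_3-1}.$$
We may assume that $\tilde u_j\to\bar u$ uniformly on $B_{H_3}$ and that $\tilde\pi_j\to\bar\pi$ vaguely in $B_{H_3}\times B_{H_2}$. The measure $\bar\pi$ is concentrated on the graph of $\pa\bar u$. By \eqref{eq:unif} and the two inclusions, its first marginal is $m\,dx$ on $B_{H_1}$, and its second marginal is $m^*dy$ on $B_{H_2}$. For compact $F\subset B_{H_1}$ it follows that
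\begin{equation}\label{eq:alex}
m|F|=\bar\pi(F\times\pa\bar u(F))\leq m^*|\pa\bar u(F)|.
\end{equation}
Equality holds, because almost every $y$ is a subgradient of $\bar u$ at no more than one point. Thus $\det D^2\bar u=m/m^*$ in $B_{H_1}$, in the Alexandrov sense.

By Lemma \ref{lem:norm}, $\bar u\leq k_0$ on $B_{K+7}$, and $\bar u(x)\geq|x|/K$ for $|x|\geq K$. So $B_{K+7}\subset\{\bar u<2k_0\}\subset\subset B_{H_1}$. Therefore $\bar u$ is smooth on $B_{K+6}$, and the eigenvalues of $D^2\bar u$ are $\sim1$ there.

\smallskip
\noindent{\bf Step 2: A lower bound at scale $s_j$.} On $B_{K+6}$, the measures
$$\sigma_j=\Tr\big((D^2\bar u)^{-1}D^2\tilde u_j\big)\sim\Delta\tilde u_j$$
converge vaguely to $n\,dx$. Let $g_j(x)=\sigma_j(B_{s_j}(x))/|B_{s_j}|$. We claim that
\begin{equation}\label{eq:low}
\liminf_{j\to\infty}\ \inf_{B_{K+4}}g_j\geq n.
\end{equation}
To see this, take $x_j\in B_{K+4}$ such that $x_j\to\bar x$ and $g_j(x_j)$ has a finite limit. Choose $y_j\in\pa\tilde u_j(x_j)$ and set
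$$\hat u_j(\xi)=s_j^{-2}\big[\tilde u_j(x_j+s_j\xi)-\tilde u_j(x_j)-s_j\,y_j\cdot\xi\big]\geq0.$$
The masses $\Delta\hat u_j(B_1)$ are bounded. The Poincar\'e argument of Lemma \ref{lem:D} then bounds $\hat u_j(\xi)+\hat u_j(-\xi)$ locally uniformly in $B_1$. So we may assume that $\hat u_j\to\hat u$ locally uniformly in $B_1$.

Dilate $\tilde\pi_j$ by the factor $s_j^{-1}$ about $(x_j,y_j)$, and multiply it by $s_j^{-n}$. The resulting measure lives on the graph of $\pa\hat u_j$, and by \eqref{eq:unif} its marginals tend vaguely to $m\,dx$ and $m^*dy$. As in \eqref{eq:alex}, we get $m|F|\leq m^*|\pa\hat u(F)|$ for compact $F\subset B_1$.

Letting $F$ shrink to a point of twice differentiability, we find $\det D^2\hat u\geq m/m^*=\det D^2\bar u(\bar x)$ almost everywhere. The singular part of $D^2\hat u$ is nonnegative, so the arithmetic-geometric mean inequality gives
$$\Tr\big(D^2\bar u(\bar x)^{-1}D^2\hat u\big)\geq n\,dx\qquad\mbox{as measures on }B_1.$$
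The mass of an open set is lower semicontinuous under vague convergence. Hence $\lim g_j(x_j)\geq n$, which proves \eqref{eq:low}.

\smallskip
\noindent{\bf Step 3: Conclusion.} Since $g_j\,dx\to n\,dx$ vaguely in $B_{K+4}$, the lower bound \eqref{eq:low} implies that $g_j\to n$ in $L^1(B_{K+3})$. For $x\in B_K$ and $s\in[s_j,1]$, \eqref{eq:DL} and Fubini's theorem give
$$\D_s\tilde u_j(x)\lesssim s^{-n}\int_{B_{3s}(x)}g_j\lesssim1+s^{-n}\int_{B_{3s}(x)}|g_j-n|.$$
So there is a universal $k$ such that each $x$ in the set of \eqref{eq:goal} satisfies $\int_{B_{3s}(x)}|g_j-n|\geq s^n$ for some $s\in[s_j,1]$. Moreover $\tilde\mu_j(B_{15s}(x))\lesssim s^n$ by Lemma \ref{lem:norm}(d). By Vitali's covering lemma, the measure in \eqref{eq:goal} is $\lesssim\|g_j-n\|_{L^1(B_{K+3})}$, which tends to $0$.
\end{proof}

\subsection{Sobolev regularity for large $p$}
\begin{proof}[Proof of Theorem \ref{thm:all}]
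Proposition \ref{prop:lip} gives \eqref{eq:holder}. For small $\eta$ it also allows us to use Lemma \ref{lem:cover} with $\gamma=p+1$, and with the constant $H$ of Proposition \ref{prop:dens}. Let $K_3=\max\{K_2,2\Theta^2\}$, and let $\eps>0$ be chosen below. We take $\eta$ small and $N\geq N_1$ large, as Proposition \ref{prop:dens} requires, and we fix $r\in[N\delta,L]$.

Let $M\geq M_0$ with $E_M\neq\emptyset$. If the constant $M_0\geq1$ is large, Lemma \ref{lem:cover}(b) and (c) show that Proposition \ref{prop:dens} applies to each $(z_i,T_i)$. Let $z'\in\B(z_i,T_i)$ lie outside the exceptional set. Then $a(z',t')\leq K_2M$ for $Mr^2\leq t'\leq T_i$. For $t'\geq T_i$, Proposition \ref{prop:sec}(ii) gives $a(z',t')\leq\Theta^2a(z_i,t')\leq\Theta^2M$. Thus $z'\notin E_{K_3M}$, and by doubling
$$\pi\big(E_{K_3M}\cap\B(z_i,T_i)\big)\lesssim\eps\,\pi(\B_i).$$

On the other hand, $a(z',t_i)\geq M/\Theta^2$ for $z'\in\B_i$, so the disjoint balls $\B_i$ lie in $E_{M/K_3}$. Finally, since $\delta\leq r\leq CM^{-\gamma}$, \eqref{eq:fub} gives $\pi(\{b\leq CM^{-\gamma}\})\leq CM^{-\gamma}$. Altogether there is a universal $K_4$ such that
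$$\pi(E_{K_3M})\leq K_4\,\eps\,\pi(E_{M/K_3})+CM^{-\gamma}\qquad\forall M\geq M_0.$$

The number $X=\sup_{M>0}M^\gamma\pi(E_M)$ is finite, because $E_M$ is empty for large $M$. It satisfies $X\leq K_4K_3^{2\gamma}\eps X+C$. Choosing $\eps=(2K_4K_3^{2\gamma})^{-1}$, we get $X\leq C$. By \eqref{eq:wE}, $\pi(\{w>4M\})\leq CM^{-p-1}$, so $\int w^pd\pi\leq C$. Lemma \ref{lem:red} now gives \eqref{eq:sob}.
\end{proof}

\section{Properties of sections}\label{sec:sec}
On $\Gamma$, the product $\xi\cdot\zeta$ splits as $u(\xi)+v(\zeta)$. We show that the two parts are comparable, and deduce Proposition \ref{prop:sec} from this. The link between such a comparison, the engulfing property and $C^{1,\alpha}$ regularity is due to Forzani and Maldonado \cite{FM}. The proof balances masses, in the spirit of \cite{C92b,JS} and of the polar body arguments in \cite{JM}.

\subsection{Comparison of $u$ and $v$ on the graph}
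\begin{proposition}\label{prop:qs}
There are a universal $\theta\geq3$ and a structural $N_0\geq4/c_0$ with the following property. Center at $z\in\Gamma$, let $(x_1,y_1)\in\Gamma$, and suppose that $h=x_1\cdot y_1>0$ and $\rho(z,h)\geq N_0\delta$. Then $u(x_1)\geq h/\theta$ and $v(y_1)\geq h/\theta$.
\end{proposition}
\begin{proof}
Let $\tau=1/\theta\leq1/3$ and $N_0=32n/(c_0\tau)$. By symmetry, it suffices to show that $u(x_1)\leq\tau h$ is impossible when $\tau$ is universally small. Assume this inequality. Write $R=R(z,h)$ and $\rho=\rho(z,h)$. We have $|x_1|,|y_1|\leq R$, hence $\rho\leq R\leq L$.

\smallskip
\noindent{\bf Step 1: A tilted section.} Put
$$q=\tau y_1\in\bO,\qquad\varphi(x)=u(x)-q\cdot x,\qquad Z=\{x\in\bOm\,;\,\varphi(x)\leq\tau h\}.$$
Then $\varphi\geq-v(q)\geq-\tau h$, $\varphi(0)=0$ and $\varphi(x_1)\leq0$. For $x\in Z$, \eqref{eq:young} gives $x\cdot y_1\leq u(x)+h\leq\tau x\cdot y_1+(1+\tau)h$. Hence
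\begin{equation}\label{eq:slab}
(x-x_1)\cdot y_1\leq\frac{2\tau}{1-\tau}h\leq3\tau h\qquad\forall x\in Z.
\end{equation}
It follows that $u\leq\tau(2+3\tau)h\leq h$ on $Z$. Together with \eqref{eq:thick}, this shows that
\begin{equation}\label{eq:Z}
\bOm\cap\overline B_{\tau\rho/2}\subset Z\subset\overline B_R.
\end{equation}

\noindent{\bf Step 2: Two sets of slopes.} By John's lemma, $x_c+\E\subset Z\subset x_c+n\E$. Define the convex sets $Z'=x_c+\frac12\E$ and
\begin{align*}
P&=\{y\in\bO\,;\,(y-q)\cdot(x-x_1)\leq\tau h/2\quad\forall x\in Z\},\\
Q&=\{y\in\bO\,;\,(y-q)\cdot\xi\leq8n\tau h\quad\forall\xi\in Z-Z\}.
\end{align*}
Note that $Q'=q+\frac1{16n}(Q-q)$ is contained in $P$.

Let $(x,y)\in\Gamma$ with $y\in P$. The convex function $x'\mapsto\varphi(x')-(y-q)\cdot(x'-x_1)$ is minimal at $x$ and nonpositive at $x_1$. It is therefore nonpositive on the segment $[x_1,x]$. At any point of $Z$ where $\varphi=\tau h$, it is at least $\tau h/2$. So the segment contains no such point, and $x\in Z$. This proves that $\nu(P)\leq\mu(Z)$.

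Now let $(x,y)\in\Gamma$ with $x\in Z'$. For $\xi\in\frac12\E$ we have $(y-q)\cdot\xi\leq\varphi(x+\xi)-\varphi(x)\leq2\tau h$. Since $Z-Z\subset2n\E$, it follows that $y\in Q$. This proves that $\mu(Z')\leq\nu(Q)$.

By \eqref{eq:Z}, $Q\supset\bO\cap\overline B_{\tau\rho}(q)$. By \eqref{eq:cone}, the sets $Z$, $Z'$, $P$ and $Q$ all have inner radius at least $c_0\tau\rho/(16n)\geq2\delta$. So \eqref{eq:mass} applies to them, and
\begin{equation}\label{eq:PQ}
|P|\lesssim|Z|\lesssim|Z'|\lesssim|Q|,
\end{equation}
with constants independent of $\tau$.

\smallskip
\noindent{\bf Step 3: $P$ is much larger than $Q$.} By \eqref{eq:slab}, the point $q+\frac16y_1\in\bO$ belongs to $P$, and so does $q$. Thus $P$ contains the sets
$$\tfrac12Q'+\tfrac12(q+2j\tau y_1),\qquad j\in\mathbb Z,\quad0\leq j\leq\frac1{12\tau}.$$
Since $\pm x_1\in Z-Z$, the $j$-th set lies in the slab $|(y-q)\cdot x_1-j\tau h|\leq\tau h/4$. These slabs are disjoint, so $|P|\geq(32n)^{-n}|Q|/(12\tau)$. This contradicts \eqref{eq:PQ} if $\tau$ is universally small.
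\end{proof}

\subsection{Growth, engulfing and volume: Proof of Proposition \ref{prop:sec}}
Center at $z$. At first we assume only that $\rho(z,t)\geq N_0\delta$. Then Proposition \ref{prop:qs} applies to every point of $\Gamma$ with $\xi\cdot\zeta\geq t$. In particular, for $(\xi,\zeta)\in\Gamma$,
\begin{equation}\label{eq:SB}
\xi\in S(z,t)\ \mbox{ or }\ \zeta\in S^*(z,t)\quad\Longrightarrow\quad(\xi,\zeta)\in\B(z,\theta t).
\end{equation}

\noindent{\bf Proof of (i).} The function $F(s)=u(s\xi)$ is convex and nondecreasing on $[0,1]$. At a point of differentiability where $F(s)>t$, choose $\zeta$ with $(s\xi,\zeta)\in\Gamma$. Then $sF'(s)=s\xi\cdot\zeta=F(s)+v(\zeta)>t$, and Proposition \ref{prop:qs} gives
$$\theta'F(s)\leq sF'(s)\leq\theta F(s).$$
On the interval $\{F>t\}$, the function $s^{-\theta'}F$ is thus nondecreasing and $s^{-\theta}F$ is nonincreasing. Both inequalities in (i) follow.

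\smallskip
\noindent{\bf Proof of (ii).} Let $z'=(x_1,y_1)\in\B(z,t)$ and $\xi\in S(z',t)$, so that $u(\xi)\leq t+\xi\cdot y_1$. Take $s=2^{1-\theta}$, for which $s^{\theta'}=s/2$. By \eqref{eq:young} and (i),
$$s\,\xi\cdot y_1\leq u(s\xi)+v(y_1)\leq2t+\tfrac s2u(\xi).$$
Hence $u(\xi)\leq kt$ with $k=2+4/s$. The same argument applies to $S^*$. Put $\Theta=\theta k$. Using \eqref{eq:SB} at height $kt$, we obtain
\begin{equation}\label{eq:eng}
S(z',t)\subset S(z,\Theta t),\qquad\B(z',t)\subset\B(z,\Theta t),\qquad R(z',t)\leq(k+1)R(z,t)\leq\Theta R(z,t).
\end{equation}
We now set $N_1=\Theta N_0$. If $(z,t)$ is resolved, then $\rho(z',t)\geq N_0\delta$ by \eqref{eq:eng}. So \eqref{eq:eng} also holds with $z$ and $z'$ exchanged, which completes (ii).

\smallskip
\noindent{\bf Proof of (iii).} Let $\xi\in S$ and $\zeta\in S^*$. By \eqref{eq:young}, $\xi\cdot\zeta\leq2t$. Choose $z'=(x_1,\zeta)\in\Gamma$. By \eqref{eq:SB}, $z'\in\B(z,\theta t)$. The exchanged form of \eqref{eq:eng} at height $\theta t$ gives $\xi\in S(z',\Theta\theta t)$, that is, $u(\xi)+v(\zeta)-\xi\cdot\zeta\leq\Theta\theta t$. Hence $\xi\cdot\zeta\geq-\Theta\theta t$.

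\smallskip
\noindent{\bf Proof of (iv).} If $(\xi,\zeta)\in\Gamma$ and $2\xi\in S$, then $\xi\cdot\zeta\leq u(2\xi)-u(\xi)\leq t$. Therefore
$$\mu(\tfrac12S)\leq\pi(\B(z,t))\leq\mu(S).$$
By \eqref{eq:thick}, $\ell(\frac12S)\geq2\delta$, so \eqref{eq:mass} gives $\pi(\B(z,t))\sim\lambda|S|$. The same holds for $S^*$. If $x_c+\E$ is a John ellipsoid of $S$, then by (iii) $S^*$ lies in a universal multiple of $t\E^\circ$. Thus $|S|^2\sim|S||S^*|\lesssim t^n$. The doubling inequality follows from $S(z,kt)\subset kS$. \qed

\appendix
\section{Discretization of continuous densities: Proof of Corollary \ref{cor}}\label{app:A}
Extend $f$ by zero, and let $\delta=kh$ with $k\geq2$. Since mass moves by at most $h$,
$$\int_{B_{\delta-h}(x)}f\leq\mu(B_\delta(x))\leq\int_{B_{\delta+h}(x)}f\qquad\forall x\in\R^n,$$
and likewise for $\nu$. So Assumption \ref{ass:1} holds with $\lambda=2^{-n}\min\{\min_{\bOm}f,\min_{\bO}g\}$ and $\Lambda=2^n\max\{\max f,\max g\}$. These constants do not depend on $k$. Let $\eta$ be given by Theorem \ref{thm:all}.

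If $B_\delta(x)\subset\Omega$, $|x-x'|\leq R_0$ and $\delta\leq R_0$, then
$$\frac{\mu(B_\delta(x'))}{\mu(B_\delta(x))}\leq\Big(\frac{k+1}{k-1}\Big)^n\Big(1+\frac{\omega_f(3R_0)}\lambda\Big),$$
where $\omega_f$ is the modulus of continuity of $f$ on $\bOm$. We fix $k$ large and $R_0$ small, so that this bound and its analogue for $\nu$ are at most $1+\eta$. Theorem \ref{thm:all} then applies for $kh\leq R_0$. For larger $h$ the estimates are trivial, as noted after Lemma \ref{lem:red}. The last claim of the corollary follows from $\diam\pa\psi(x)\leq\delta\,\D_\delta\psi(x)$. \qed

\section{Optimality}\label{app:B}
\noindent{\bf The scale $\delta$.} Let $\Omega=\O=(0,1)^n$ be divided into cubes of side $h$, where $1/h\geq2$ is an integer. Let $\mu$ be the Lebesgue measure, and let $\nu$ give mass $h^n$ to the center of each cube. As in Appendix \ref{app:A}, for any $\eta$ both assumptions hold with $\delta=k(n,\eta)h$ and $\Lambda/\lambda=4^n$. A Kantorovich potential is $\psi(x)=\sum_iF(x_i)$, where $F'$ equals $h/2$ on $(-\infty,h)$ and jumps by $h$ at each of the points $h,2h,\dots,1-h$.

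Let $r\leq h$. If $x_1$ lies within $r/2$ of a jump, the second difference with increment $re_1$ gives $\D_r\psi(x)\geq h/(2r)$. These points $x\in\Omega$ form a set of measure at least $r/(2h)$. Therefore
$$\int_\Omega(\D_r\psi)^p\,dx\geq2^{-p-1}(h/r)^{p-1},$$
which matches \eqref{eq:sob}. In the same way $\Delta_r\psi\geq ch/r$ within distance $cr$ of a jump, with $c$ depending on the kernel. So the lower bound holds for $\Delta_r\psi$ as well, up to a constant.

\medskip
\noindent{\bf Balls crossing the boundary.} Let $\Omega=\O=(0,1)$ and $\nu=dy$. Let $\mu$ be the sum of $\frac12dx$ and an atom of mass $\frac12$ at $0$. For every $\delta$, the bounds of Assumption \ref{ass:1} hold on all balls contained in the domains, with $\lambda=\frac12$ and $\Lambda=1$. However $\pa\psi(0)\supset[0,\frac12]$, so both \eqref{eq:holder} and \eqref{eq:sob} fail as $\delta\to0$.

\end{document}
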